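\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\def\X{\mathcal X}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\H{\mathcal H}
\def\Q{\mathcal Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\SA{S_{\!\A}}
\def\FA{F_{\!\A}}
\def\Op{\mathfrak{Op}}
\def\de{\mathrm d}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the essential spectrum formula\\ for magnetic pseudodifferential operators}
\author{Claude}
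\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lein, M\u antoiu and Richard expressed the essential spectrum of an elliptic magnetic pseudodifferential operator with coefficients in an abelian $C^*$-algebra through the spectra of its asymptotic operators. Their argument combines the magnetic symbol calculus with twisted crossed products. We give a short, self-contained proof which uses neither. It rests on a local elliptic estimate and on Plancherel's theorem, and it yields self-adjointness along the way. All the classes $S^m_{\rho,0}$ with $m>0$ and $0<\rho\le1$ are covered. The original statement also allows $\rho=0$, and an explicit example shows that it is false in that case.
\end{abstract}

\section{Introduction}

In \cite{MP,IMP1} a gauge covariant pseudodifferential calculus was developed for a particle moving in $\R^n$ under a variable magnetic field. Lein, M\u antoiu and Richard \cite{LMR} applied it to symbols and fields whose dependence on the position is governed by an abelian $C^*$-algebra $\A$. Their main result, Theorem 4.2 in the arXiv version, identifies the essential spectrum of an elliptic operator with the closure of the union of the spectra of asymptotic operators. These are indexed by the quasi-orbits at infinity in the Gelfand spectrum of $\A$. Earlier formulae of this kind are due to \cite{HM,LS,MPR} for magnetic Schr\"odinger operators and their generalizations, and to \cite{Ma,GI,Ra} without magnetic field.

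The proof in \cite{LMR}, also presented in \cite[Ch.~6.4]{Le}, has several stages. The symbols with coefficients in $\A$ are first shown to be stable under the magnetic Moyal product. The resolvent is then placed in a twisted crossed product. This step uses the boundedness and self-adjointness theorems of \cite{IMP1}, together with either the commutator criterion of \cite{IMP2} or a parameter-dependent parametrix. The formula finally follows from the structure of the ideals and quotients of the crossed product. Cornean, Helffer and Purice \cite{CHP1,CHP2} have since found short proofs of the boundedness theorem and of the commutator criterion. We are not aware of a proof in this generality which avoids the other stages.

The aim of this article is to dispense with all of them. Seen from any point and in a suitable gauge, a magnetic operator is locally an ordinary pseudodifferential operator, with bounds that do not depend on the point. One step of the usual parametrix construction therefore gives a uniform local elliptic estimate, which is proved in Section \ref{elliptic}. In Section \ref{localization} we multiply a function by all the translates of one wide cut-off, and we compute the resulting error by Plancherel's theorem. The inequality so obtained implies self-adjointness at once.

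Section \ref{spectral} contains the spectral analysis. The same inequality cuts a Weyl sequence into pieces of a fixed size which escape to infinity. Moved back to the origin, these pieces accumulate at an approximate eigenfunction of an asymptotic operator. Apart from elementary Fourier analysis and Gelfand theory, we only use the compactness theorems of Rellich and Arzel\`a--Ascoli, the standard criterion for essential self-adjointness, and Weyl's criterion for the essential spectrum.

Several of the ideas are borrowed. The strategy of localizing trial functions at a fixed scale is that of Last and Simon \cite{LS}, whose work is the closest to ours. Local gauges go back to Luttinger \cite{Lu} and underlie the frames of \cite{CHP1,CHP2}. Lemma \ref{amplitudes} is classical, and we prove it by the method of Kohn and Nirenberg \cite{KN}. Measuring the non-locality of an operator through conjugation by plane waves is familiar from \cite{GI} and \cite[Sec.~2]{Ge}. Our contribution is to combine these devices so that they apply directly to unbounded, non-local magnetic operators.

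The theorem of \cite{LMR} is stated for symbols of type $(\rho,0)$ with $\rho\in[0,1]$. We prove it for all $\rho\in(0,1]$, with no additional assumption. The value $\rho=0$ has to be removed from the statement: the Appendix gives a counterexample, with no magnetic field.

\section{Pseudodifferential estimates}\label{estimates}

\subsection{Magnetic operators}\label{operators}

Let $\X:=\R^n$, let $\X^*$ be its dual, and set $\Xi:=\X\times\X^*$ and $\D:=C_c^\infty(\X)$. We write $\|\cdot\|$ for the norm of $L^2(\X)$ and $\|\cdot\|_s$ for the norm of the ordinary Sobolev space $\H^s$. Functions on $\X$ are identified with multiplication operators, $D:=-i\nabla$, and $e_\eta(x):=e^{ix\cdot\eta}$. Peetre's inequality $\<\xi+\eta\>^s\le2^{|s|/2}\<\xi\>^s\<\eta\>^{|s|}$ will be used repeatedly. Until the Appendix, $m>0$ and $\rho\in(0,1]$ are fixed.

\begin{definition}
The class $S^m_{\rho,0}(\Xi)$ consists of the functions $g\in C^\infty(\Xi)$ for which all the semi-norms
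\[
\sup_{(x,\xi)\in\Xi}\<\xi\>^{-m+\rho|\beta|}\big|\partial_x^\alpha\partial_\xi^\beta g(x,\xi)\big|,\qquad \alpha,\beta\in\N^n,
\]
are finite. Such a function is \emph{elliptic} if $\<\xi\>^{-m}|g(x,\xi)|$ is bounded below by a positive constant for all $x$ and all large $|\xi|$.
\end{definition}

Throughout this section $B$ is a real closed $2$-form whose components are smooth and bounded together with all their derivatives. The letter $g$ denotes an arbitrary element of $S^m_{\rho,0}(\Xi)$, and $f$ a real elliptic one. Thus, for some $c>0$,
\begin{equation}\label{ell}
|f(x,\xi)+i|\ge c\,\<\xi\>^m\qquad\hbox{for all }(x,\xi)\in\Xi .
\end{equation}
Constants $C$ may depend on $n,m,\rho,c$, on the chosen cut-off functions, and on bounds for finitely many semi-norms of $f$ and finitely many derivatives of $B$. We write $\nu(g)$ for a finite sum of semi-norms of $g$. Both may change from line to line. It is essential that \emph{neither is affected by translating $f$, $g$ and $B$ in $x$}.

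For a vector potential $A$ with $dA=B$, let $\Gamma^A([x,y])$ be its integral along the segment from $x$ to $y$. The magnetic Weyl quantization is defined by
\begin{equation}\label{op}
\big[\Op^A(g)u\big](x):=(2\pi)^{-n}\int_{\X^*}\de\xi\int_\X\de y\;e^{i(x-y)\cdot\xi}\,e^{-i\Gamma^A([x,y])}\,g\big(\tfrac{x+y}2,\xi\big)\,u(y).
\end{equation}
Two continuous potentials of $B$ differ by $d\psi$ with $\psi\in C^1(\X;\R)$, and
\begin{equation}\label{gauge}
\Op^{A+d\psi}(g)=e^{i\psi}\,\Op^A(g)\,e^{-i\psi}.
\end{equation}
As usual, this relation also transports the domain from one gauge to another, so that spectra do not depend on the gauge. We therefore work with the transversal potential
\[
A_k(x):=\sum_{j=1}^nx_j\int_0^1\de s\;s\,B_{jk}(sx),
\]
and denote the corresponding operator by $\Op^B(g)$. On any compact set, each derivative of this potential is bounded by a constant $C$.

For $z\in\X$ let $g_z(x,\xi):=g(x+z,\xi)$ and $B_z:=B(\cdot+z)$. The potential $A(\cdot+z)$ is the sum of the transversal potential of $B_z$ and of $d\psi_z$, with $\psi_z$ smooth and real. By \eqref{gauge}, the unitary operator $U_zu:=e^{-i\psi_z}u(\cdot+z)$ satisfies
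\begin{equation}\label{cov}
U_z\,\Op^B(g)\,U_z^*=\Op^{B_z}(g_z),\qquad |U_zu|=|u(\cdot+z)|,\qquad U_z\D=\D .
\end{equation}

Fix an integer $N$ with $2N\rho>m+n$, and set $w(x):=\<x\>^{-N}$, so that $w\in L^2(\X)$. Since $\Delta_\xi^Ng$ is integrable in $\xi$, integration by parts shows that away from the diagonal the kernel of $\Op^B(g)$ is a function $K$ with
\begin{equation}\label{kernel}
|K(x,y)|\le C\,\nu(g)\,|x-y|^{-2N}.
\end{equation}
For $u\in\D$ the inner integral in \eqref{op} decreases rapidly in $\xi$, locally uniformly in $x$. Together with \eqref{kernel}, this shows that $\Op^B(g)$ maps $\D$ continuously into $L^2(\X)$. Its formal adjoint is $\Op^B(\overline g)$, so by duality $\Op^B(g)u$ is a well-defined distribution for every $u\in L^2(\X)$.

We write $\chi\prec\chi'$ if $\chi,\chi'\in\D$ are real and $\chi'=1$ near $\supp\chi$. In that case \eqref{kernel} gives $|\chi(x)K(x,y)(1-\chi'(y)^2)|\le C\nu(g)|\chi(x)|\,w(y)^2$. By the Cauchy--Schwarz inequality,
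\begin{equation}\label{tail}
\big\|\chi\,\Op^B(g)(1-\chi'^2)u\big\|\le C\,\nu(g)\,\|wu\|,\qquad u\in L^2(\X).
\end{equation}

Finally, let $H$ be the operator $\Op^B(f)$ on its maximal domain
\[
\dom H:=\big\{u\in L^2(\X)\mid\Op^B(f)u\in L^2(\X)\big\}.
\]
It is the adjoint of the symmetric operator $H|_\D$, and hence it is closed.

\subsection{The elliptic estimate}\label{elliptic}

Ellipticity enters the argument only through the following result.

\begin{proposition}\label{apriori}
Let $u\in\dom H$.
\begin{enumerate}[(a)]
\item For every $\chi\in\D$ one has $\chi u\in\H^m$ and $\|\chi u\|_m\le C\big(\|wHu\|+\|wu\|\big)$.
\item For every $g\in S^m_{\rho,0}(\Xi)$ one has $\|\Op^B(g)u\|\le C\,\nu(g)\big(\|Hu\|+\|u\|\big)$.
\end{enumerate}
\end{proposition}

Its proof requires a lemma on non-magnetic operators. By an \emph{amplitude of order $r$} we mean a smooth function $a(x,y,\xi)$ which vanishes for $(x,y)$ outside a compact set and satisfies
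\[
|\partial^\alpha_{x,y}a|\le C_\alpha\<\xi\>^r,\qquad|\partial^\alpha_{x,y}\nabla_\xi a|\le C_\alpha\<\xi\>^{r-\rho},\qquad\alpha\in\N^{2n}.
\]
It defines the operator $[T_au](x):=(2\pi)^{-n}\int\de\xi\int\de y\;e^{i(x-y)\cdot\xi}a(x,y,\xi)u(y)$.

\begin{lemma}\label{amplitudes}
Let $a$ and $b$ be amplitudes of orders $r$ and $-r$, and let $s\in\R$.
\begin{enumerate}[(a)]
\item $T_a$ is bounded from $\H^{s+r}$ to $\H^s$.
\item If $a(x,x,\xi)\,b(x,x,\xi)=h(x)$ does not depend on $\xi$, then $T_aT_b-h$ is bounded from $\H^s$ to $\H^{s+\rho}$.
\end{enumerate}
The norms are bounded in terms of $n,r,s,\rho$, the supports, and finitely many of the constants $C_\alpha$.
\end{lemma}

\begin{proof}
Write $a(x,y,\xi)=\iint\de\eta\,\de\zeta\;e^{i(x\cdot\eta+y\cdot\zeta)}\,\hat a(\eta,\zeta,\xi)$. Then
\[
T_a=\iint\de\eta\,\de\zeta\;e_\eta\,\hat a(\eta,\zeta,D)\,e_\zeta .
\]
The functions $\<\xi\>^{-r}\hat a$ and $\<\xi\>^{\rho-r}\nabla_\xi\hat a$ decrease rapidly in $(\eta,\zeta)$, uniformly in $\xi$. The norm of $e_\eta$ on any Sobolev space grows only polynomially in $\eta$, by Peetre's inequality. This proves (a).

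Moving all the exponentials to the left, we get
\[
T_aT_b=\int\de\eta\,\de\zeta\,\de\eta'\,\de\zeta'\;e_{\eta+\zeta+\eta'+\zeta'}\;\hat a(\eta,\zeta,D+\zeta+\eta'+\zeta')\;\hat b(\eta',\zeta',D+\zeta').
\]
Replace both shifted arguments by $D$. By the mean value theorem and Peetre's inequality, this changes the Fourier multiplier by at most $\<\xi\>^{-\rho}$ times a rapidly decreasing function of $(\eta,\zeta,\eta',\zeta')$. The error is therefore bounded from $\H^s$ to $\H^{s+\rho}$. After the replacement, the integral sends $u$ to
\[
(2\pi)^{-n/2}\int\de\xi\;e^{ix\cdot\xi}\,a(x,x,\xi)\,b(x,x,\xi)\,\hat u(\xi)=h(x)u(x),
\]
where $\hat u$ is the unitary Fourier transform of $u$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
(a) Set $E:=\|wHu\|+\|wu\|$. The estimate $\|\chi u\|_s\le CE$ for all $\chi\in\D$ is obvious when $s=0$. Assuming it for some $s<m$, we prove it for $t:=\min(s+\rho,m)$. Finitely many such steps give (a).

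Take $\chi\prec\chi'$ and consider
\[
a:=\frac{\chi(x)\chi'(y)}{f(x,\xi)+i},\qquad b:=\chi(x)\chi'(y)\Big[e^{-i\Gamma^A([x,y])}f\big(\tfrac{x+y}2,\xi\big)+i\Big].
\]
By \eqref{ell}, these are amplitudes of orders $-m$ and $m$, and their product for $x=y$ is $\chi(x)^2$. Moreover $T_b=\chi(\Op^B(f)+i)\chi'$, so that
\[
T_b\chi'u=\chi(H+i)u-\chi\,\Op^B(f)(1-\chi'^2)u .
\]
By \eqref{tail}, this function has $L^2$-norm at most $CE$. Now Lemma \ref{amplitudes} and the identity
\[
\chi^2u=T_a(T_b\chi'u)-(T_aT_b-\chi^2)\chi'u
\]
show that $\chi^2u\in\H^t$ and $\|\chi^2u\|_t\le C\|T_b\chi'u\|+C\|\chi'u\|_s\le CE$. This suffices, because any $\varphi\in\D$ equals $\varphi\chi^2$ for a suitable $\chi$, and multiplication by $\varphi$ is bounded on $\H^t$.

(b) Fix $\chi\prec\chi'$ with $\|\chi\|=1$. The operator $\chi\Op^B(g)\chi'$ has an amplitude of order $m$. Lemma \ref{amplitudes}(a), the estimate \eqref{tail} and part (a) give
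\[
\|\chi\,\Op^B(g)u\|\le C\nu(g)\big(\|\chi'u\|_m+\|wu\|\big)\le C\nu(g)\big(\|wHu\|+\|wu\|\big).
\]
Apply this with $f_z$, $g_z$, $B_z$ and $U_zu$ in place of $f$, $g$, $B$ and $u$. By \eqref{cov} we obtain, with $C$ and $\nu$ independent of $z$,
\[
\|\chi(\cdot-z)\,\Op^B(g)u\|^2\le C\nu(g)^2\big(\|w(\cdot-z)Hu\|^2+\|w(\cdot-z)u\|^2\big).
\]
Integration over $z\in\X$ yields (b).
\end{proof}

\subsection{Localization and self-adjointness}\label{localization}

Fix $j\in\D$ with $\|j\|=1$. For $L\ge1$ and $z\in\X$ set $j_{L,z}(x):=L^{-n/2}j\big((x-z)/L\big)$. By Fubini's theorem,
\begin{equation}\label{partition}
\int_\X\de z\,\|j_{L,z}u\|^2=\|u\|^2,\qquad u\in L^2(\X).
\end{equation}
The next statement says that this partition of unity almost commutes with $H$.

\begin{proposition}\label{local}
If $u\in\dom H$, then $j_{L,z}u\in\dom H$, and for all $\lambda\in\C$
\begin{equation}\label{ims}
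\Big(\int_\X\de z\,\big\|(H-\lambda)j_{L,z}u\big\|^2\Big)^{1/2}\le\|(H-\lambda)u\|+\frac CL\big(\|Hu\|+\|u\|\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $g^\eta(x,\xi):=f(x,\xi+\eta)-f(x,\xi)$. Formula \eqref{op} gives
\[
e_{-\eta}\,\Op^B(f)\,e_\eta=\Op^B(f)+\Op^B(g^\eta).
\]
By the mean value theorem and Peetre's inequality, $\nu(g^\eta)\le C|\eta|\<\eta\>^M$ for some $M\ge0$. Proposition \ref{apriori}(b) then shows that $e_\eta u\in\dom H$ and that the weakly continuous function $F(\eta):=(H-\lambda)e_\eta u$ satisfies
\begin{equation}\label{shift}
\|F(\eta)\|\le\|(H-\lambda)u\|+C|\eta|\<\eta\>^M\big(\|Hu\|+\|u\|\big).
\end{equation}
Fourier inversion gives
\[
j_{L,z}u=(2\pi)^{-n/2}\int_{\X^*}\de\eta\;e^{-iz\cdot\eta}\,L^{n/2}\,\hat\jmath(L\eta)\,e_\eta u .
\]
Since $H$ is closed and $\hat\jmath$ decreases rapidly, $j_{L,z}u$ belongs to $\dom H$ and $H-\lambda$ can be applied under the integral. Plancherel's theorem for $L^2(\X)$-valued functions now gives
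\[
\int_\X\de z\,\big\|(H-\lambda)j_{L,z}u\big\|^2=\int_{\X^*}\de\eta\,|\hat\jmath(\eta)|^2\,\|F(\eta/L)\|^2 .
\]
As $\|\hat\jmath\|=1$, the claim follows from \eqref{shift} and Minkowski's inequality.
\end{proof}

\begin{corollary}\label{selfadjoint}
The operator $H$ is self-adjoint, and $\D$ is a core for $H$.
\end{corollary}

\begin{proof}
Let $u\in\dom H$ and $v:=j_{L,z}u$. By Proposition \ref{apriori}(a), $v\in\H^m$. Take a real $\chi\in\D$ with $\chi v=v$. The operator $\chi\Op^B(f)\chi$ is symmetric on $\D$ and bounded from $\H^m$ to $L^2(\X)$, so $\<v,Hv\>$ is real. Hence $\|(H\pm i)v\|\ge\|v\|$. Inserting this into \eqref{ims}, using \eqref{partition} and letting $L\to\infty$, we find $\|(H\pm i)u\|\ge\|u\|$. Thus $(H|_\D)^*\pm i$ are injective. This means that $H|_\D$ is essentially self-adjoint, and its closure is $(H|_\D)^*=H$.
\end{proof}

In particular, $H$ is the only self-adjoint extension of $\Op^B(f)|_\D$, so it is the operator considered in \cite{IMP1,LMR}.

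\section{Spectral analysis}\label{spectral}

\subsection{Preliminaries}

Let $\A$ be a unital $C^*$-algebra of bounded uniformly continuous functions on $\X$ which is stable under translations and contains $C_0(\X)$. Its Gelfand spectrum $\SA$ is a compactification of $\X$, with boundary $\FA:=\SA\setminus\X$. Translations extend to an action $\theta$ of $\X$ on $\SA$ which leaves $\FA$ invariant. For $\varphi\in\A$ and $\kappa\in\SA$ we set
\[
\varphi_\kappa(x):=\kappa\big(\varphi(\cdot+x)\big).
\]
This is continuous in $\kappa$ for fixed $x$, it equals $\varphi(x+z)$ when $\kappa=z\in\X$, and $\varphi_{\theta_z\kappa}=\varphi_\kappa(\cdot+z)$.

Let $\A^\infty$ be the space of smooth functions all of whose derivatives lie in $\A$. The class $S^m_{\rho,0}(\X^*;\A^\infty)$ consists of those $f\in S^m_{\rho,0}(\Xi)$ for which $\xi\mapsto f(\cdot,\xi)$ is a smooth $\A^\infty$-valued map. From now on $f$ is a real elliptic element of this class, and the components of $B$ belong to $\A^\infty$. Applying $\varphi\mapsto\varphi_\kappa$ to each $f(\cdot,\xi)$ and each $B_{jk}$ defines $f_\kappa$ and $B_\kappa$.

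\begin{lemma}\label{family}
Each pair $(f_\kappa,B_\kappa)$ satisfies the assumptions of Section \ref{estimates}, with the same bounds as $(f,B)$. The associated self-adjoint operators $H_\kappa$ have the following properties.
\begin{enumerate}[(a)]
\item $H_{\theta_z\kappa}$ is unitarily equivalent to $H_\kappa$ for all $z\in\X$.
\item For every $\varphi\in\D$ the map $\SA\ni\kappa\mapsto H_\kappa\varphi\in L^2(\X)$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the closure of $\{(f_z,B_z)\mid z\in\X\}$ for locally uniform convergence of all derivatives. Its elements satisfy the assumptions of Section \ref{estimates}, including \eqref{ell}, with the same bounds. By the Arzel\`a--Ascoli theorem $\Omega$ is a compact metrizable space, so its topology is also that of pointwise convergence. Since $\X$ is dense in $\SA$, it follows that $\kappa\mapsto(f_\kappa,B_\kappa)$ is a continuous map from $\SA$ to $\Omega$. This proves the first assertion, and (a) follows from \eqref{cov}.

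For (b), let $(f^l,B^l)$ be a convergent sequence in $\Omega$. The transversal potentials then converge locally uniformly with all their derivatives. For $u=\varphi$, the inner integral in \eqref{op} converges and is $O(\<\xi\>^{-n-1})$, uniformly in $l$ and locally uniformly in $x$. So the functions $\Op^{B^l}(f^l)\varphi$ converge pointwise to the expected limit and are locally uniformly bounded. By \eqref{kernel} they are dominated by a fixed multiple of $w^2$. Hence they converge in $L^2(\X)$.
\end{proof}

A \emph{quasi-orbit} $\Q$ is the closure of the orbit of a point $\kappa_\Q\in\SA$. Its symbol and its magnetic field are $f_\Q:=f_{\kappa_\Q}$ and $B_\Q:=B_{\kappa_\Q}$, where any generating point $\kappa_\Q$ may be chosen.

\subsection{The formula for the essential spectrum}

We can now prove the theorem of \cite{LMR}.

\begin{theorem}\label{main}
Let $m>0$ and $\rho\in(0,1]$, and assume that the components of $B$ belong to $\A^\infty$. Let $\mathbf Q$ be a family of quasi-orbits in $\FA$ which covers $\FA$, or more generally whose union is dense in $\FA$. Then every real elliptic $f\in S^m_{\rho,0}(\X^*;\A^\infty)$ satisfies
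\begin{equation}\label{formula}
\sigma_{\rm ess}\big[\Op^A(f)\big]=\overline{\bigcup_{\Q\in\mathbf Q}\sigma\big[\Op^{A_\Q}(f_\Q)\big]},
\end{equation}
where $A$ and $A_\Q$ are arbitrary continuous vector potentials for $B$ and $B_\Q$.
\end{theorem}

\begin{proof}
By \eqref{gauge} we may replace the operators in \eqref{formula} by $H$ and $H_{\kappa_\Q}$. Fix $\lambda\in\R$. By Corollary \ref{selfadjoint},
\[
d(\kappa):=\dist\big(\lambda,\sigma(H_\kappa)\big)=\inf\big\{\|(H_\kappa-\lambda)\varphi\|\ \big|\ \varphi\in\D,\ \|\varphi\|=1\big\}.
\]
Lemma \ref{family} shows that $d$ is constant on orbits and that the sets $\{d<\varepsilon\}$ are open. The orbits of the points $\kappa_\Q$ have a dense union in $\FA$, so $\inf_{\Q\in\mathbf Q}d(\kappa_\Q)=\inf_{\FA}d$. We thus have to prove that
\[
\lambda\in\sigma_{\rm ess}(H)\quad\Longleftrightarrow\quad\inf_{\FA}d=0 .
\]
By Weyl's criterion, the left-hand side holds if and only if there are unit vectors $u_l\in\dom H$ which tend weakly to $0$ and satisfy $\|(H-\lambda)u_l\|\to0$.

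Assume first that $\inf_{\FA}d=0$. For each $l\ge1$ choose $\kappa\in\FA$ and a unit vector $\varphi\in\D$ with $\|(H_\kappa-\lambda)\varphi\|<1/l$. Every neighborhood of $\kappa$ contains arbitrarily large points $z\in\X$. By Lemma \ref{family}(b) we can therefore choose $z$ such that $\|(H_z-\lambda)\varphi\|<1/l$ and such that $u_l:=U_z^*\varphi$ is supported in $\{|x|>l\}$. By \eqref{cov}, $(u_l)$ is a sequence as in Weyl's criterion.

Conversely, let $(u_l)$ be such a sequence and let $\varepsilon>0$. Since $\|Hu_l\|$ is bounded, Proposition \ref{local} allows us to fix $L$ so that
\[
\int_\X\de z\,\big\|(H-\lambda)j_{L,z}u_l\big\|^2\le\varepsilon^2\qquad\hbox{for all large }l .
\]
By Proposition \ref{apriori}(a) and Rellich's theorem, $u_l\to0$ in $L^2_{\rm loc}(\X)$. Given $k\in\N$, it follows from \eqref{partition} that
\[
\int_{|z|>k}\de z\,\|j_{L,z}u_l\|^2>\tfrac14\qquad\hbox{for all large }l .
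\]
Comparing the two integrals, we find an index $l$ and a point $z_k$ with $|z_k|>k$ and
\[
\big\|(H-\lambda)j_{L,z_k}u_l\big\|<2\varepsilon\,\|j_{L,z_k}u_l\| .
\]
Let $v_k$ be the normalization of $U_{z_k}j_{L,z_k}u_l$. It is supported in the fixed compact set $\supp j_{L,0}$, and $\|(H_{z_k}-\lambda)v_k\|<2\varepsilon$ by \eqref{cov}.

Proposition \ref{apriori}(a), applied to the operators $H_{z_k}$, shows that $(v_k)$ is bounded in $\H^m$. By Rellich's theorem and the compactness of $\SA$, the sequence $(z_k,v_k)$ has a cluster point $(\kappa,v)$ in $\SA\times L^2(\X)$. Clearly $\kappa\in\FA$ and $\|v\|=1$. For each $\varphi\in\D$ we have $|\<v_k,(H_{z_k}-\lambda)\varphi\>|\le2\varepsilon\|\varphi\|$, and Lemma \ref{family}(b) gives
\[
\big|\<v,(H_\kappa-\lambda)\varphi\>\big|\le2\varepsilon\|\varphi\| .
\]
Since $H_\kappa=(H_\kappa|_\D)^*$, this means that $v\in\dom H_\kappa$ and $\|(H_\kappa-\lambda)v\|\le2\varepsilon$. Hence $d(\kappa)\le2\varepsilon$, and $\varepsilon$ was arbitrary.
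\end{proof}

\begin{remark}
The algebra $\A$ serves only to parametrize the limits of the translates of $(f,B)$. We never need to know that a product or an inverse of symbols has coefficients in $\A$. Accordingly, the argument does not reprove the composition, inversion and affiliation theorems of \cite{LMR}, which are of independent interest.
\end{remark}

\begin{remark}
The condition $\rho>0$ was used twice: for the kernel bound \eqref{kernel}, and for the gain of regularity in the proof of Proposition \ref{apriori}(a). The example below shows that it cannot be dropped.
\end{remark}

\section*{Appendix: A counterexample for $\rho=0$}

We show that \eqref{formula} fails for $m=2$, $\rho=0$ and $B=0$, in every dimension. Take $\A=\C+C_0(\X)$, so that $\FA$ is a single point and forms the only quasi-orbit $\Q$ at infinity. Let $e\in\X$ be a unit vector. Choose $V\in\D$ with $V\ge0$, supported in $\{|x-e/2|<1/4\}$ and equal to $2$ on $\{|x-e/2|<1/8\}$. Set
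\[
f(x,\xi):=\<\xi\>^2\Big[1+V(x)\big(1+\cos(e\cdot\xi)\big)\Big].
\]
This is a real element of $S^2_{0,0}(\X^*;\A^\infty)$, and it is elliptic because $f\ge\<\xi\>^2$. Since $f_\Q=\<\xi\>^2$, the right-hand side of \eqref{formula} is $[1,\infty)$.

On the other hand, for $A=0$ and $u\in\D$ formula \eqref{op} reads
\[
\big[\Op^0(f)u\big](x)=(1-\Delta)u(x)+\sum_{b\in\{0,e,-e\}}c_b\,(1-\Delta_y)\Big[V\big(\tfrac{x+y}2\big)u(y)\Big]\Big|_{y=x-b},
\]
with $c_0=1$ and $c_{\pm e}=1/2$. In the term indexed by $b$, the function $V$ is evaluated near $y+b/2$ with $y\in\supp u$. Let $\varphi\in\D$ be supported in $\{|x|<1/8\}$, and put $\varphi^e:=\varphi(\cdot-e)$. For $u=\varphi$, the function $V$ is locally equal to $2$ in the term $b=e$ and locally zero in the other two terms. For $u=\varphi^e$ the same holds with $b=-e$. Consequently
\[
\Op^0(f)\varphi=(1-\Delta)(\varphi+\varphi^e)=\Op^0(f)\varphi^e .
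\]
Thus $\Op^0(f)$ annihilates all the test functions $\varphi-\varphi^e$, and these form an infinite-dimensional space. The point $0$ therefore lies in the essential spectrum of every self-adjoint extension of $\Op^0(f)|_\D$, although $0\notin[1,\infty)$. Such extensions exist, since the operator commutes with complex conjugation.

The functions $\varphi-\varphi^e$ all have their support in one compact set. By Rellich's theorem, no estimate $\|u\|_2\le C(\|\Op^0(f)u\|+\|u\|)$ can hold on $\D$. So for $\rho=0$ an elliptic symbol need not define a self-adjoint operator on the Sobolev space of order $m$, which is the property used in \cite{LMR} to invert it.

\end{document}
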